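\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tcolorbox}
\usepackage{hyperref}

\begin{document}

\title{A Short Analysis of the LP-Based Algorithm for the Matching Augmentation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Analysis of the LP-Based Algorithm for the MAP}
\institute{}
\maketitle

\begin{abstract}
Bamas, Drygala and Svensson showed that a depth-first search guided by the cut LP, followed by an optimal augmentation of the search tree, approximates the Matching Augmentation Problem (MAP) within a factor below $2$ of the LP value. Their proof is a long case distinction. Alimi and M\"omke later obtained the factor $59/33$ through a detailed charging scheme.

We give a proof with no case distinction and no thresholds. It bounds the cost of the solution twice, using the sum of the LP values on one set of edges and the sum of their squares. Adding the two bounds gives the factor $19/10$. An optional refinement gives $16/9$, slightly below $59/33$.
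\end{abstract}

\section{Introduction}

A central task in survivable network design is to buy a cheap spanning subgraph that stays connected when any one edge fails. Iterative rounding achieves a factor $2$ for arbitrary costs~\cite{Jain}, and much work has gone into beating this factor for restricted costs. In the \emph{Matching Augmentation Problem} (MAP), the input is a $2$-edge-connected loopless multigraph $G=(V,E)$ on $n\ge2$ vertices. The edges of a matching $M$ are \emph{light} and cost $0$. All other edges are \emph{heavy} and cost $1$. The goal is a cheapest $2$-edge-connected spanning subgraph. Against the integral optimum, a series of papers achieved the factors $7/4$~\cite{CDGKN}, $5/3$~\cite{CCDZ} and $13/8$~\cite{GHM}.

We are concerned with guarantees against the \emph{cut LP}. Write $\delta(S)$ for the set of edges leaving $S$, and $x(F)=\sum_{e\in F}x_e$. The LP is
\begin{align*}
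LP(G,M):\quad \min\ & c(x)=x(E\setminus M)\\
& x(\delta(S))\ge2 &&\text{for all }\emptyset\ne S\subsetneq V,\\
& 0\le x_e\le1 &&\text{for all }e\in E.
\end{align*}
Bamas, Drygala and Svensson~\cite{BDS} gave the first algorithm that rounds it within a factor $2-\varepsilon$, for an absolute constant $\varepsilon\approx10^{-9}$. Alimi and M\"omke~\cite{AM1} proved that the same algorithm achieves $59/33\approx1.788$. They then bounded the integrality gap by $3/2$~\cite{AM2}. That result uses a different algorithm, built on alternating ears and the Gallai--Edmonds decomposition, and gives no guarantee for the algorithm of~\cite{BDS}.

\subsection{Our results}

We analyze the algorithm of~\cite{BDS} without modifying it.

\begin{tcolorbox}[colback=gray!20,colframe=gray!20]
\textbf{The LP-based algorithm~\cite{BDS}:}
\begin{enumerate}
\item Find an optimal extreme point $x^*$ of $LP(G,M)$.
\item Grow a DFS tree $T$ in the support of $x^*$. Among the edges from the current vertex to unvisited vertices, follow the light edge if there is one, and otherwise a heavy edge of largest $x^*$-value.
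\item Find a cheapest set $A$ of non-tree edges such that $H=T\cup A$ is $2$-edge-connected, and output $H$.
\end{enumerate}
\end{tcolorbox}

The root and the tie-breaking are arbitrary. Step~3 may choose from all of $E$ or only from the support. Our main contribution is a short proof of Theorem~1 of~\cite{BDS}, with $\varepsilon=1/10$.

\begin{theorem}\label{thm:main}
On every MAP instance, the LP-based algorithm outputs a feasible solution $H$ of cost $c(H)\le\frac{19}{10}\,c(x^*)$.
\end{theorem}

Extremality is used only through the classical fact that $x^*$ has at most $2n$ fractional coordinates. We include its standard proof, so the argument depends on no outside result. Sharpening two estimates gives the following bound, which to our knowledge is the best one for this algorithm. It is proved in the appendix and plays no role in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
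The output of the LP-based algorithm satisfies $c(H)\le\frac{16}{9}\,c(x^*)$.
\end{theorem}

\subsection{Our techniques}

The cost of $A$ is at most the size of a family of pairwise disjoint tree cuts. In each of these cuts, call an edge \emph{long} if it passes over the upper endpoint of the tree edge defining the cut. For the set $J$ of long edges, we prove
\[
c(H)\le c(x^*)+\sum_{e\in J}x^*_e
\qquad\text{and}\qquad
c(H)\le 2c(x^*)-\frac12\sum_{e\in J}(x^*_e)^2 .
\]
The first bound is a sum of cut constraints. The second holds because, for each long edge, the DFS preferred a tree edge that lies in none of the cuts. A ratio near $2$ would therefore need a large sum with a small sum of squares. This requires many edges of tiny value, and an extreme point has too few.

Several ingredients come from earlier work. The disjoint cuts are the tree-carving of Khuller and Vishkin~\cite{KV}, and Alimi and M\"omke~\cite{AM1} already use them to analyze this algorithm. Identity~\eqref{eq:identity} below is a version of the two-cut identity that~\cite{AM1} applies to individual matching edges. The idea of playing a greedy DFS against the sparsity of an extreme point is due to M\"omke and Svensson~\cite{MS}, and it underlies both~\cite{BDS} and~\cite{AM1}.

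The new part is the pair of bounds above, which replaces the case analyses of both earlier proofs. The proof in~\cite{BDS} branches on the LP value, on the number of nearly tight cuts, and on three types of such cuts. It then treats vertices of large degree and parallel edges separately. The proof in~\cite{AM1} tracks several slack terms, sorts back-edges into three classes with a charging argument for each, and uses a refined rank theorem. Two choices let us avoid these steps. We sum the cut identity over \emph{all} vertices, which accounts at once for unmatched vertices, parallel edges and excess degree. We also view light edges as edges of value $1$, so that a single comparison applies to every long edge.

\section{The Analysis of the LP-based Algorithm}

Subsection~\ref{sec:prelim} fixes notation and recalls two classical facts. Subsection~\ref{sec:analysis} proves the two bounds and deduces Theorem~\ref{thm:main}.

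\subsection{Preliminaries}\label{sec:prelim}

We will compare $A$ with an augmentation inside the support of $x^*$, so we discard from $E$ and from $M$ all edges with $x^*_e=0$. Let $x$ be obtained from $x^*$ by raising the value of each remaining light edge to $1$. Then $x$ is feasible, and the DFS always follows an available edge of largest $x$-value. Put $L=c(x^*)$ and $k=n-|M|$. We have $x(E)=L+|M|$, and the singleton cuts give $x(E)\ge n$. As $M$ is a matching,
\begin{equation}\label{eq:lower}
L\ge k\ge n/2 .
\end{equation}
The DFS follows a light edge as soon as it first reaches one of its endpoints. Hence $M\subseteq T$ and $c(T)=k-1$. In particular, all edges outside $T$, the \emph{back-edges}, are heavy.

Let $r$ be the root, and let $T_v$ be the vertex set of the subtree rooted at $v$. For $v\ne r$, let $e_v$ be the tree edge from $v$ to its parent. It is the only tree edge in the \emph{tree cut} $\delta(T_v)$. As $T$ is a DFS tree, every edge joins a vertex, its \emph{upper endpoint}, to a descendant of that vertex. All of $T_v$ was unvisited when the DFS chose $e_v$, so
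\begin{equation}\label{eq:greedy}
x_e\le x_{e_v}\quad\text{for every edge $e$ between $T_v$ and the parent of $v$.}
\end{equation}

Call an edge \emph{fractional} if $0<x^*_e<1$. The usual uncrossing proof of the next lemma is given in Appendix~\ref{sec:appendix}.

\begin{lemma}[see~\cite{CFN,Jain}]\label{lem:sparse}
At most $2n$ edges are fractional.
\end{lemma}

\begin{lemma}[Khuller and Vishkin~\cite{KV}]\label{lem:cuts}
The tree $T$ has a feasible augmentation in the support of $x^*$. Moreover, there is a set $P\subseteq V\setminus\{r\}$ such that the cuts $\delta(T_v)$, $v\in P$, are pairwise disjoint and $c(H)\le k-1+|P|$.
\end{lemma}

\begin{proof}
Every tree cut has value at least $2$, so it contains a back-edge. Scan the vertices $v\ne r$, deepest first. If $\delta(T_v)$ contains no edge picked so far, put $v$ in $P$ and pick a back-edge of $\delta(T_v)$ whose upper endpoint is closest to the root. The picked edges meet every tree cut. They therefore form a feasible augmentation, and $c(A)\le|P|$.

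Suppose that an edge lies in both $\delta(T_v)$ and $\delta(T_w)$, for distinct $v,w\in P$. It is a back-edge with its lower endpoint in $T_v\cap T_w$, so we may assume that $w$ is an ancestor of $v$. The edge picked for $v$ reaches at least as high, and hence lies in $\delta(T_w)$. But then $w$ would not have been put in $P$. \qed
\end{proof}

\subsection{The analysis of the algorithm}\label{sec:analysis}

We call the vertices $v\in P$ and their cuts $\delta(T_v)$ \emph{marked}. An edge of a marked cut $\delta(T_v)$ is \emph{long} if it is not incident to the parent of $v$. Let $J$ be the set of long edges. They are back-edges, and hence heavy.

\begin{lemma}\label{lem:first}
$c(H)\le L+\sum_{e\in J}x_e$.
\end{lemma}

\begin{proof}
For each vertex $u$, let $S_u$ be the union, possibly empty, of the sets $T_v$ over the marked children $v$ of $u$. The marked cuts are disjoint, so $\delta(S_u)$ is the disjoint union of the cuts of these children. Hence $\sum_u x(\delta(S_u))\ge2|P|$, and the sets $J_u=\delta(S_u)\setminus\delta(u)$ partition $J$. Counting the edges between $S_u$, $u$ and the remaining vertices gives
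\begin{equation}\label{eq:identity}
x(\delta(S_u))+x(\delta(S_u\cup\{u\}))=x(\delta(u))+2x(J_u).
\end{equation}
For $u\ne r$, the set $S_u\cup\{u\}$ misses $r$, so its cut has value at least $2$. Summing \eqref{eq:identity} over all $u\in V$ and halving, we get
\[
|P|+n-1\le x(E)+x(J).
\]
Subtracting $|M|$ gives $k-1+|P|\le L+x(J)$, and Lemma~\ref{lem:cuts} finishes the proof. \qed
\end{proof}

\begin{lemma}\label{lem:second}
$c(H)\le2L-\frac12\sum_{e\in J}x_e^2$.
\end{lemma}

\begin{proof}
For each vertex $u$, let $h_u=x(\delta(u)\setminus M)$. Then $\sum_u h_u=2L$, and $h_u\ge1$ because $M$ is a matching. Let $t_u\in[0,1]$ be the largest $x$-value of a tree edge from $u$ to an unmarked child, or $0$ if $u$ has no such child. These tree edges are distinct and lie in no marked cut, so $2|P|+\sum_u t_u\le x(E)=L+|M|$. By Lemma~\ref{lem:cuts} and \eqref{eq:lower},
\begin{equation}\label{eq:budget}
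\begin{aligned}
\sum_u(t_u+h_u-1)&\le(L+|M|-2|P|)+2L-n\\
&=3L+k-2(k+|P|)\ \le\ 4L-2c(H).
\end{aligned}
\end{equation}

Consider a long edge $e$, lying in the marked cut $\delta(T_v)$. Let $u$ be its upper endpoint, and let $w$ be the child of $u$ with $e\in\delta(T_w)$. Since $e$ is long, $w\ne v$. Since the marked cuts are disjoint, $w$ is unmarked. Thus $x_e\le t_u$ by \eqref{eq:greedy}. The long edges with upper endpoint $u$ are heavy, so their total value is at most $h_u$. Therefore
\[
\sum_{e\in J}x_e^2\le\sum_u t_uh_u\le\sum_u(t_u+h_u-1)\le4L-2c(H),
\]
where the middle step is $(1-t_u)(h_u-1)\ge0$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Step~3 succeeds by Lemma~\ref{lem:cuts}, so $H$ is feasible. Adding Lemma~\ref{lem:first} to four times Lemma~\ref{lem:second} gives
\[
5c(H)\le9L+\sum_{e\in J}x_e(1-2x_e).
\]
Each term of the sum is at most $1/8$, and only fractional edges give positive terms. By Lemma~\ref{lem:sparse} and \eqref{eq:lower}, the sum is at most $n/4\le L/2$. Hence $c(H)\le\frac{19}{10}L$. \qed
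\end{proof}

\section{Conclusion}

The guarantee of the LP-based algorithm follows from two inequalities on the long edges. Neither inequality uses optimality or extremality. If Steps~2 and~3 are run on any feasible point $y$ with $N$ fractional coordinates, the same proof gives
\[
c(H)\le\tfrac95\,c(y)+\tfrac{N}{40}.
\]
We do not know the exact worst-case ratio of the algorithm. In particular, we leave open whether it matches the factor $3/2$ that~\cite{AM2} obtains by other means.

\appendix
\section{Deferred proofs}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:uncross}

We follow the standard argument, as in~\cite{Jain}. Call a set $S\subseteq V\setminus\{r\}$ \emph{tight} if $x^*(\delta(S))=2$. Let $F$ be the set of fractional edges, and let $\chi_S\in\mathbb R^F$ be the incidence vector of $\delta(S)\cap F$. The vectors of the tight sets span $\mathbb R^F$. Otherwise some nonzero $z\in\mathbb R^F$ is orthogonal to all of them, and $x^*\pm\eta z$ is feasible for small $\eta>0$, contradicting extremality.

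Two sets \emph{overlap} if they intersect and neither contains the other. If tight sets $S$ and $R$ overlap, and $D$ is the set of edges between $S\setminus R$ and $R\setminus S$, then
\[
4=x^*(\delta(S))+x^*(\delta(R))=x^*(\delta(S\cap R))+x^*(\delta(S\cup R))+2x^*(D).
\]
So $S\cap R$ and $S\cup R$ are tight, $x^*(D)=0$, and $\chi_S+\chi_R=\chi_{S\cap R}+\chi_{S\cup R}$.

Let $\mathcal L$ be a maximal family of tight sets that is laminar, meaning that no two members overlap. Suppose that some tight $S$ has $\chi_S$ outside the span of the vectors of $\mathcal L$. Choose such an $S$ overlapping the fewest members of $\mathcal L$. By maximality, it overlaps some $R\in\mathcal L$. A set that overlaps neither $S$ nor $R$ either contains both, or is inside or disjoint from each of them. Such a set overlaps neither $S\cap R$ nor $S\cup R$, and the same is true of $R$ itself. Thus $S\cap R$ and $S\cup R$ each overlap fewer members of $\mathcal L$ than $S$ does. Their vectors are then in the span, and so is $\chi_S$, a contradiction.

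Hence $|F|\le|\mathcal L|$. A laminar family of nonempty subsets of an $m$-element set has at most $2m$ members, so $|F|\le2n$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

We first sharpen Lemma~\ref{lem:sparse}. The next lemma is a consequence of the integral-skeleton rank theorem of Alimi and M\"omke~\cite{AM1}, and we prove it along their lines.

\begin{lemma}\label{lem:sparser}
At most $n-1$ back-edges are fractional.
\end{lemma}

\begin{proof}
Let $E_1=\{e:x^*_e=1\}$, and let $(V,E_1)$ have $\kappa$ components. Consider the tight sets $S$ with $\delta(S)\cap E_1=\emptyset$. They are unions of components that miss $r$, and their family is closed under union and intersection of overlapping pairs. By the argument of Subsection~\ref{sec:uncross}, their vectors span a space $W$ of dimension at most $2(\kappa-1)$.

Any other tight set $S$ with $\chi_S\ne0$ has exactly one edge $f\in E_1$ in its cut. This edge is one of the at most $n-\kappa$ bridges of $(V,E_1)$. If $R\ne S$ is another such set with the same edge $f$, then
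\[
2\le x^*(\delta(S\triangle R))=4-2x^*(\delta(S)\cap\delta(R))\le2 .
\]
So the two cuts share only $f$, the set $S\triangle R$ is tight, and $\chi_S+\chi_R=\chi_{S\triangle R}\in W$. Each bridge thus adds at most one dimension to $W$, which gives $|F|\le2(\kappa-1)+n-\kappa$. The tree $T$ connects the $\kappa$ components, so it contains at least $\kappa-1$ fractional edges. At most $n-1$ remain. \qed
\end{proof}

Next we replace the estimate on squares by a linear estimate at each vertex, in the spirit of the local charging in~\cite{AM1}. Keep $t_u$ and $h_u$ from the proof of Lemma~\ref{lem:second}. Let $y_u$ be the total value of the long edges with upper endpoint $u$, and let $q_u$ be the number of fractional edges among them.

\begin{claim}
For every vertex $u$, we have $\Delta_u:=y_u-(t_u+h_u-1)\le q_u/6$.
\end{claim}

\begin{proof}
We drop the index $u$. If $t=1$, then $\Delta=y-h\le0$. Suppose that $t<1$. The edges counted in $y$ have value at most $t$, so they are all fractional and $y\le qt$. The tree edge defining $t$, if there is one, is heavy, so $y+t\le h$. Together with $h\ge1$, these bounds give
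\[
\Delta\le(q-1)t\qquad\text{and}\qquad\Delta\le1-2t .
\]
For $q\le1$, the first inequality suffices. For $q\ge2$, eliminating $t$ gives $\Delta\le\frac{q-1}{q+1}$. This is at most $q/6$, because $(q-2)(q-3)\ge0$ for every integer $q$. \qed
\end{proof}

Summing the claim over all vertices, and using \eqref{eq:budget} and Lemma~\ref{lem:sparser}, we obtain $x(J)\le4L-2c(H)+n/6$. Lemma~\ref{lem:first} and \eqref{eq:lower} now give
\[
3c(H)\le5L+\frac n6\le\frac{16}{3}L,
\]
which proves Theorem~\ref{thm:sharp}. \qed

\end{document}
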